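\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Approximating the minimum number of lattice points\\
in a parametric polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Integer point minimization asks for a right-hand side $b$, taken from a given
polyhedron $Q\subseteq\R^m$, for which $\{x\in\R^n : Ax\leq b\}$ contains as
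few integer points as possible. Eisenbrand and H\"ahnle showed that the problem
is $NP$-hard for $n=2$ and gave an approximation scheme for the translates of a
polygon. We answer the following question:
\begin{quote}
How fast can the minimum be approximated in an arbitrary fixed dimension $n$?
\end{quote}
Our main result is an algorithm that finds a $(1+\eps)$-approximate solution in
time
\[
  (L/\eps)^{O(\min\{p+1,\ \eps^{-(n-1)/2}\})},
\]
where $L$ is the input length and $p=\dim Q$. This is a polynomial time
approximation scheme for the general problem, and it is fully polynomial when
$p$ is fixed. The proof combines a counting version of Kannan's partition
theorem with a sharp approximate version of Doignon's theorem.

On the negative side, neither term in the exponent can be improved under the
gap exponential time hypothesis.
\end{abstract}

\section{Introduction}

In fixed dimension one can find an integer point in a polytope, and even count
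all such points, in polynomial time. These are the theorems of
Lenstra~\cite{Len83} and Barvinok~\cite{Bar94}. Both have been extended to
systems whose right-hand side is not known in advance.

For $A\in\Z^{m\times n}$ and $b\in\R^m$ let $P_b=\{x\in\R^n : Ax\leq b\}$ and
$N(b)=|P_b\cap\Z^n|$. Barvinok and Pommersheim~\cite{BP99} compute a formula
for $N(b)$. Kannan~\cite{Kan90,Kan92} decides whether $N(b)$ vanishes somewhere
on a polyhedron $Q$ of fixed dimension, and Eisenbrand and Shmonin~\cite{ES08}
removed the restriction on the dimension of $Q$. All of these algorithms are
polynomial for fixed $n$. The formula for $N(b)$ is easy to evaluate, but it
involves rounding and cancellation, and it does not reveal where $N(b)$ is
small. This is the subject of the following problem, introduced by Eisenbrand
and H\"ahnle~\cite{EH13}.
\begin{quote}
\textsc{Integer Point Minimization}

\begin{tabular}{ll}
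Given: & $A\in\Z^{m\times n}$, a non-empty rational polyhedron $Q\subseteq\R^m$\\
Find: & $b\in Q$ such that $N(b)$ is minimal
\end{tabular}
\end{quote}
We write $\OPT$ for the minimum. The \emph{decision version} asks whether
$\OPT\leq k$ for a given integer $k$.

Eisenbrand and H\"ahnle proved $NP$-hardness for a polygon that is translated
along a line. For this special case they also found a $(1+\eps)$-approximation
algorithm whose running time is polynomial in the input length and exponential
in $1/\eps$. Nguyen and Pak~\cite{NP21} showed that the translation problem
remains $NP$-hard for polytopes with at most $64$ vertices in $\R^6$. Aliev,
De~Loera and Louveaux~\cite{ADL16} gave polynomial algorithms for the case
that $k$ is fixed along with the dimensions. We are not aware of an earlier
approximation algorithm for $n\geq3$, or for general $Q$ in the plane.

\subsubsection*{Contributions of this paper}

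We determine the approximability of \textsc{Integer Point Minimization} in
every fixed dimension $n\geq2$. Let $L$ be the encoding length of the input and
let $p=\dim Q$. Our main result, Theorem~\ref{thm:main}, is that a parameter
$b\in Q$ with $N(b)\leq(1+\eps)\OPT$ can be found in time
\[
  (L/\eps)^{O(\min\{p+1,\ \eps^{-(n-1)/2}\})},
\]
and that the decision version can be solved exactly in time
$(kL)^{O(\min\{p+1,\ k^{(n-1)/(n+1)}\})}$. Thus the general problem has a
polynomial time approximation scheme. For fixed $p$, which covers translations
and dilations, the scheme is fully polynomial. This improves on~\cite{EH13}
even for polygons. Theorem~\ref{thm:lower} shows that the dependence of the
exponents on $\eps$, on $p$ and on $k$ is optimal up to constant factors, under
standard complexity assumptions.

\bigskip\noindent
The algorithm has two ingredients. The first is a partition theorem
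(Theorem~\ref{thm:partition}). Kannan divides the parameter space into
polynomially many pieces that are suited to deciding whether $N(b)=0$. We
divide it into polynomially many pieces on each of which $N(b)$ is constant up
to a factor $1+\eps$, and which can still be searched with Lenstra's algorithm.
As a consequence, the $k$-Frobenius number of a fixed number of coins can be
computed in time polynomial in $k$ and in the length of the input. The
algorithm of~\cite{ADL16} for this problem requires $k$ to be fixed.

\bigskip\noindent
The second ingredient is a Helly-type theorem (Theorem~\ref{thm:helly}): a
system of inequalities with $N$ integer solutions has a subsystem of
$O(\eps^{-(n-1)/2})$ inequalities with at most $(1+\eps)N$ integer solutions.
The bound is sharp and does not depend on $N$. For $N=0$,
Doignon~\cite{Doi73} showed that $2^n$ inequalities suffice. Subsystems with
\emph{exactly} $N$ solutions were studied in~\cite{ABDL17,CHZ18}, and Averkov
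et al.~\cite{AGPSW17} proved that their worst-case size is
$\Theta(N^{(n-1)/(n+1)})$. Analogues for the volume are due to B\'ar\'any,
Katchalski and Pach~\cite{BKP82} and to De~Loera et al.~\cite{DLRS17}. Our
proof deletes one inequality at a time, as Reisner, Sch\"utt and
Werner~\cite{RSW01} do for the volume.

\bigskip\noindent
Throughout, $n\geq2$ is fixed, constants in $O$-notation may depend on $n$, and
$1/\eps$ is a positive integer. We call $A$ \emph{bounding} if $Ax\leq0$
implies $x=0$, so that every $P_b$ is bounded. We assume that the input matrix
is bounding. Otherwise every $N(b)$ is $0$ or $\infty$, and the problem is the
one solved in~\cite{ES08}. The rows of $A$ are $a_1,\dots,a_m$, and $A_J$ is
the submatrix of the rows with index in $J$.

\section{Lower bounds for integer point minimization}
\label{sec:lower}

We begin by showing what cannot be achieved. The \emph{exponential time
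hypothesis} (ETH)~\cite{IPZ01} says that for some $c>0$, the satisfiability of
$3$-CNF formulas with $M$ clauses cannot be decided in time $O(2^{cM})$. Its
strengthening \emph{Gap-ETH}~\cite{Din16,MR17} says that for some $c,\delta>0$,
this time does not even suffice to distinguish satisfiable formulas from those
in which every assignment violates at least $\delta M$ clauses.

\begin{theorem}\label{thm:lower}
The following statements hold for every fixed $n\geq2$.
\begin{enumerate}
\item The decision version is $NP$-hard with $k$ given in unary. Hence the
general problem has no fully polynomial time approximation scheme unless
$P=NP$.
\item Under Gap-ETH there is a $\beta>0$ such that, for every sufficiently
small $\eps$, no algorithm finds a $(1+\eps)$-approximate solution in time
$O(L^{\beta\eps^{-(n-1)/2}})$.
\item Under ETH there is no computable function $f$ for which the decision
version can be solved in time $f(k)\,L^{o(k^{(n-1)/(n+1)})}$, or for which a
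$(1+\eps)$-approximate solution can be found in time $f(p,\eps)\,L^{o(p)}$.
\end{enumerate}
\end{theorem}

\subsection{Lattice points on a paraboloid}

The integer points on a paraboloid are a standard source of lattice polytopes
with many vertices and few lattice points. We use such vertices as switches.
Say that a finite family $F$ of functions is \emph{active} at $\theta$ if
$f(\theta)>0$ for some $f\in F$.

\begin{lemma}\label{lem:gadget}
Let $\Theta\subseteq\R^q_{\geq0}$ be a rational polytope, given by
inequalities. Let $F_1,\dots,F_g$ be finite families of rational affine
functions, all of which are at most $1/2$ on $\Theta$. In polynomial time one
can construct an instance $(A,Q)$, an affine bijection
$\theta\mapsto b(\theta)$ from $\Theta$ to $Q$, and an integer
$N_0=O(g^{(n+1)/(n-1)})$ that depends only on $g$ and $n$, such that
\[
  N(b(\theta))=N_0-|\{j : F_j\text{ is active at }\theta\}| .
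\]
\end{lemma}

\begin{proof}
Let $T=\lceil g^{1/(n-1)}\rceil$ and $U=\{1,\dots,T\}^{n-1}$. In the variables
$(x,y)\in\R^{n-1}\times\R$ consider the system
\[
  1\leq x_i\leq T\quad(1\leq i<n),\qquad y\leq(n-1)T^2,\qquad
  y\geq 2u^Tx-\|u\|^2\quad(u\in U).
\]
Since $2u^Tx-\|u\|^2=\|x\|^2-\|x-u\|^2$, its integer solutions are the integer
points with $x\in U$ and $\|x\|^2\leq y\leq(n-1)T^2$. Their number $N_0$ is at
most $nT^{n+1}$.

Choose distinct $u_1,\dots,u_g\in U$. For every $j$ and every $f\in F_j$ add
the inequality
\begin{equation}\label{eq:switch}
  y-2u_j^Tx+\|u_j\|^2\geq f(\theta).
\end{equation}
The left-hand side equals $(y-\|x\|^2)+\|x-u_j\|^2$. It is $0$ at
$(u_j,\|u_j\|^2)$ and at least $1$ at the other $N_0-1$ points. So
\eqref{eq:switch} removes that one point if $f(\theta)>0$, and removes nothing
otherwise.

Finally add the inequalities $-y\leq\theta_i$ for $1\leq i\leq q$. They remove
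no integer point, and they make every $\theta_i$ a coordinate of the right-hand
side $b(\theta)$. Hence $Q=b(\Theta)$ is described by the inequalities of
$\Theta$ and one equation for each remaining coordinate.
\end{proof}

\subsection{Satisfiability and cliques}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a $3$-CNF formula with $M$ clauses and an integer $1\leq g\leq M$. As is
usual in parameterized reductions, we split the clauses into $g$ blocks of at
most $\lceil M/g\rceil$ clauses each. Let $\Theta$ be the unit cube with one
coordinate per variable. For every assignment $\sigma$ to the variables of
block $j$ that satisfies this block, put the function
\[
  f_\sigma(\theta)=\frac12-\sum_{v\text{ in block }j}|\theta_v-\sigma_v|
\]
into $F_j$. It is affine on $\Theta$ because $\sigma_v\in\{0,1\}$.
Lemma~\ref{lem:gadget} yields an instance of length
$L\leq2^{O(M/g)}M^{O(1)}$, in time polynomial in this bound.

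A satisfying assignment of the formula makes all families active, so that
$\OPT=N_0-g$. Conversely, if $F_j$ is active at $\theta$, then rounding
$\theta$ to the nearest vertex of the cube gives an assignment that satisfies
block $j$. So $\OPT\geq N_0-g+1$ if the formula is unsatisfiable. If every
assignment violates at least $\delta M$ clauses, then it violates at least
$\delta M/\lceil M/g\rceil\geq\delta g/2$ blocks, and
$\OPT\geq N_0-g+\delta g/2$.

The first statement follows with $g=M$ and $k=N_0-g$.

For the second statement, fix a small $\eps$. Since
$N_0=O(g^{(n+1)/(n-1)})$, we can choose $g=\Theta(\eps^{-(n-1)/2})$ with
$\eps N_0<\delta g/2$, where the constants also depend on $\delta$. A
$(1+\eps)$-approximate solution then distinguishes the two cases of Gap-ETH.
With the running time in the statement, this takes time
$2^{O(\beta M+M/g)}$ times a polynomial in $M$, and the constant in the
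exponent does not depend on $\eps$ or $\beta$. This contradicts Gap-ETH when
$\beta$ and $\eps$ are small enough.

For the third statement, let again $k=N_0-g$, so that
$k^{(n-1)/(n+1)}=O(g)$. An exponent $o(g)$ for the decision version would let
us decide satisfiability in time $O(2^{cM})$ for every $c>0$, by fixing $g$
large enough. This contradicts ETH.

It remains to treat the dependence on $p$. Under ETH no algorithm decides in
time $f(t)\,r^{o(t)}$ whether a graph on the vertices $1,\dots,r$ has a clique
of size $t$~\cite{CHKX06}. Let $\Gamma$ be the convex hull of the points
$(v,v^2)$ for $1\leq v\leq r$, and let $\Theta=\Gamma^t$. The function
$\varphi_v(\xi,\eta)=\eta-2v\xi+v^2$ has the value $(w-v)^2$ at $(w,w^2)$.
Hence $\varphi_v\geq0$ and $\varphi_v+\varphi_{v'}\geq1$ on $\Gamma$ for
$v\neq v'$. In particular, at each point of $\Gamma$ at most one $\varphi_v$ is
smaller than $1/2$. For $1\leq i<j\leq t$ let $F_{ij}$ consist of the functions
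\[
  \tfrac12-\varphi_v(\theta_i)-\varphi_{v'}(\theta_j)
  \qquad(v,v'\text{ adjacent}),
\]
where $\theta=(\theta_1,\dots,\theta_t)\in\Gamma^t$. These $\binom t2$ families
can be made active simultaneously if and only if the graph has a clique of
size $t$. The instance from Lemma~\ref{lem:gadget} has polynomial length, it
has $p\leq2t$, and $N_0$ depends only on $t$ and $n$. For $\eps=1/(N_0+1)$
every approximate solution is optimal, and the claim follows.
\end{proof}

\section{A fully polynomial time approximation scheme for few parameters}
\label{sec:fptas}

A \emph{cell} is a set of the form
\[
  S=\{b\in\R^m : (b,y)\in R\text{ for some }y\in\Z^\ell\},
\]
where $R$ is given by finitely many weak or strict rational linear
inequalities, $\ell$ is bounded by a constant depending only on $n$, and $y$ is
uniquely determined by $b$. Lenstra's algorithm~\cite{Len83} solves
mixed-integer programs with a fixed number of integer variables in polynomial
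time, and strict inequalities are handled by maximizing a common slack. So we
can decide in polynomial time whether a cell meets a rational polyhedron, and
find a common point if it does. The goal of this section is the following
theorem.

\begin{theorem}\label{thm:partition}
Let a bounding matrix $A\in\Z^{m\times n}$, a rational affine subspace
$E\subseteq\R^m$ of dimension $p$ and an integer $K\geq1$ be given, with total
encoding length $L$. In time $(L/\eps)^{O(p+1)}$ one can compute a partition of
$E$ into cells $S_i$, with labels $\nu_i\in\Q_{\geq0}\cup\{\infty\}$, such that
for all $b\in S_i$
\[
  \nu_i\leq N(b)\leq(1+\eps)\nu_i\quad\text{if }\nu_i<\infty,
  \qquad\qquad N(b)>K\quad\text{if }\nu_i=\infty .
\]
\end{theorem}

The bound $K$ is encoded in binary. It is needed because $N(b)$ may be
unbounded on $E$.

The scheme of~\cite{EH13} cuts a polygon of lattice width $O(1/\eps)$ into
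slices and spends new integer variables on each slice. This is why it is
exponential in $1/\eps$. We slice only when the width is below a constant that
does not depend on $\eps$. For a wider polytope the number of integer points
need not be within $1+\eps$ of the volume. However, these points fill a
constant fraction of a suitable lattice box, and an evenly spaced sample of
$O(\eps^{-n})$ points of the box estimates their number. The sample is rigid,
so $n$ integer variables suffice to locate all of its points.

\subsection{Wide polytopes and lattice boxes}

Let $1\leq d\leq n$. The \emph{width} of a non-empty polytope $P\subseteq\R^d$
along a row vector $c$ is $w_c(P)=\max_{x\in P}cx-\min_{x\in P}cx$. By the
flatness theorem (see~\cite[Section~2]{ES08}) there is an integer
$\omega\geq1$, depending only on $n$, such that a convex body in $\R^d$
contains an integer point if its width along every non-zero integer vector is
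at least $\omega$. Put $W=3\omega$. We call $P$ \emph{wide} if $w_c(P)>W$ for
all $c\in\Z^d\setminus\{0\}$. The polytopes to which we apply this notion are
defined by integer matrices. Such a polytope is full-dimensional if it is wide,
since otherwise some non-zero row would be constant on it.

\begin{lemma}\label{lem:wide}
If $P\subseteq\R^d$ is wide, then $\vol(P)\leq2^d|P\cap\Z^d|$, and
$P\cap\Z^d$ affinely spans $\R^d$.
\end{lemma}

\begin{proof}
Let $P'=\frac12P$, so that $P'+P'=P$. Every translate of $P'$ contains an
integer point, so $P'$ meets every class of $\R^d/\Z^d$. Let $F$ consist of the
lexicographically smallest point of $P'$ in each class. This is a Borel set of
volume $1$. For every $x\in P'$ there is an $f\in F$ with $x+f\in\Z^d$, and
$x+f$ lies in $P$. Hence $P'\subseteq(P\cap\Z^d)-F$, which gives the first
claim.

Let a non-zero linear function attain its minimum over $P$ at $u$ and its
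maximum at $v$. Both $u+\frac13(P-u)$ and $v+\frac13(P-v)$ lie in $P$ and
contain an integer point. The function has disjoint ranges on these two sets,
so it is not constant on $P\cap\Z^d$.
\end{proof}

Enclosing a convex body in a lattice box of comparable size is a classical
step, see B\'ar\'any and Vershik~\cite{BV92}. We need to know that the shape of
the box can be computed from very little information about the right-hand side.

\begin{lemma}\label{lem:box}
There is a constant $\gamma$, depending only on $n$, with the following
property. Let $A\in\Z^{m\times d}$ be bounding, and let $\Delta$ be the largest
absolute value of a $d\times d$ subdeterminant of $A$. Suppose that
$P=\{x : Ax\leq r\}$ is wide and contains $N$ integer points. For each non-zero
row $a_i$ let $\lambda_i$ be the smallest power of two with
$\lambda_i\geq w_{a_i}(P)$. Then
\begin{enumerate}
\item $\lambda_i\leq\gamma\Delta^2N$ for all $i$, and
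\item from $A$ and the $\lambda_i$ alone one can compute, in polynomial time, a
basis $c_1,\dots,c_d$ of $\Z^d$ and powers of two $M_1,\dots,M_d$ such that
$w_{c_j}(P)<M_j$ for all $j$ and $M_1\cdots M_d\leq\gamma N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Zero rows can be ignored. Since $P$ is wide, $\lambda_i>1$ for all $i$. Choose
a set $I$ of $d$ indices such that the matrix $B$ with the rows
$a_i/\lambda_i$, $i\in I$, maximizes $|\det B|$. The parallelepiped
$\Pi=\{x : \|Bx\|_\infty\leq1\}$ contains $P-P$.

By Cramer's rule and the choice of $I$, every $a_j/\lambda_j$ is a combination
of the rows of $B$ with coefficients in $[-1,1]$. Therefore
$|a_jx|\leq d\lambda_j\leq2d\,w_{a_j}(P)$ for $x\in\Pi$. The centroid $z$ of
$P$ satisfies $P-z\subseteq-d(P-z)$, and so
$r_j-a_jz\geq w_{a_j}(P)/(d+1)$. It follows that
\[
  z+\frac1{2d(d+1)}\,\Pi\subseteq P .
\]
We have $\vol(\Pi)=2^d/|\det B|$. With $\gamma_0=(2d(d+1))^d$,
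Lemma~\ref{lem:wide} now gives
\begin{equation}\label{eq:det}
  \frac{\prod_{i\in I}\lambda_i}{|\det A_I|}=\frac1{|\det B|}\leq\gamma_0N .
\end{equation}
In particular $\lambda_i\leq\gamma_0\Delta N$ for $i\in I$. Every row $a_j$ is
a combination of the rows of $A_I$ with coefficients of absolute value at most
$\Delta$. Hence $\lambda_j\leq2w_{a_j}(P)\leq2d\gamma_0\Delta^2N$, which is the
first claim.

The lattice $\{cB^{-1} : c\in\Z^d\}$ has determinant $1/|\det B|$. The LLL
algorithm~\cite{LLL82} finds a basis $c_1,\dots,c_d$ of $\Z^d$ with
$\prod_j\|c_jB^{-1}\|_2\leq2^{d(d-1)/4}/|\det B|$. Observe that
\[
  \|c_jB^{-1}\|_1=\max_{x\in\Pi}c_jx\geq w_{c_j}(P)>1 .
\]
Let $M_j$ be the smallest power of two that exceeds $\|c_jB^{-1}\|_1$. Then
$w_{c_j}(P)<M_j\leq2\sqrt d\,\|c_jB^{-1}\|_2$, and \eqref{eq:det} bounds the
product of the $M_j$.
\end{proof}

The next lemma describes the sample, see Figure~\ref{fig:sample}.

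\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=0.6]
  \foreach \x in {0,...,15} \foreach \y in {0,...,3}
    \fill[gray] (\x,\y) circle (1.5pt);
  \foreach \x in {0,4,8,12} \foreach \y in {0,...,3}
    \fill (\x,\y) circle (4pt);
  \draw[thick] (-0.4,0.7) -- (3,-0.5) -- (13,-0.3) -- (14.6,1.6)
    -- (10,3.6) -- (2.5,3.3) -- cycle;
\end{tikzpicture}
\end{center}
\caption{The box $G$ and the sample $G'$ (large dots) for $M_1=16$, $M_2=4$ and
$s=4$. Long directions are thinned out, and short directions are kept in full.}
\label{fig:sample}
\end{figure}

\begin{lemma}\label{lem:sample}
Let $s,M_1,\dots,M_d$ be powers of two and let $q_j=\max\{1,M_j/s\}$. Put
\[
  G=\prod_{j=1}^d\{0,\dots,M_j-1\},\qquad
  G'=\{u\in G : q_j\text{ divides }u_j\text{ for all }j\}.
\]
Then $|G'|\leq s^d$, and every convex set $C\subseteq\R^d$ satisfies
\[
  \bigl|\,|C\cap G|-q_1\cdots q_d\,|C\cap G'|\,\bigr|\leq\frac ds\,|G| .
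\]
\end{lemma}

\begin{proof}
The bound on $|G'|$ is clear. Let $G_j$ be the set of $u\in G$ such that $q_i$
divides $u_i$ for all $i\leq j$, and let $t_j=q_1\cdots q_j|C\cap G_j|$. It
suffices to show $|t_j-t_{j-1}|\leq|G|/s$. If $q_j=1$, the difference is zero.
Otherwise split $G_{j-1}$ into $|G|/(q_1\cdots q_{j-1}M_j)$ lines parallel to
the $j$-th axis. On each line the points of $C$ form a run of consecutive
integers. The length of the run differs by less than $q_j$ from $q_j$ times the
number of multiples of $q_j$ in it. Hence
$|t_j-t_{j-1}|\leq|G|\,q_j/M_j=|G|/s$.
\end{proof}

\subsection{Counting with an unknown right-hand side}

To recognize polytopes that are not wide, we use a result of Eisenbrand and
Shmonin.

\begin{lemma}[{\cite[Section~3]{ES08}}]\label{lem:directions}
For fixed $d$ and a bounding matrix $A\in\Z^{m\times d}$, one can compute in
polynomial time a finite set $D$ of primitive integer vectors with the
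following property. Whenever $P=\{x : Ax\leq r\}$ is non-empty, the minimum of
$w_c(P)$ over $c\in\Z^d\setminus\{0\}$ is attained by some $c\in D$.
\end{lemma}

We first estimate $N(b)$ by a procedure that has very limited access to $b$.
Then we follow all possible runs of this procedure, in the spirit of parametric
search~\cite{Meg83}. The procedure keeps a list $y_1,y_2,\dots$ of integer
unknowns, initially empty. By a \emph{form} we mean a rational affine function
of $b$ and of the unknowns introduced so far. The procedure accesses $b$ only
through two operations.
\begin{itemize}
\item A \emph{test} specifies a list of forms and learns the sign of each of
them.
\item A \emph{rounding} specifies a form $\varphi$ and introduces a new unknown
that stands for $\lceil\varphi\rceil$. Its value is not revealed.
\end{itemize}

\begin{lemma}\label{lem:procedure}
There is a deterministic procedure that, given $A$, $K$ and $\eps$, performs at
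most $\kappa$ tests and roundings, where $\kappa$ depends only on $n$, and runs
in time $(L/\eps)^{O(1)}$. It returns either a number $\mu$ with
$|\mu-N(b)|\leq\frac\eps3N(b)$, or the symbol $\infty$. The latter happens only
if $N(b)>K$.
\end{lemma}

\begin{proof}
Let $s$ be the smallest power of two with $s\geq3n\gamma/\eps$. We describe a
recursive procedure whose arguments are a bounding integer matrix with
$d\leq n$ columns, again called $A$, and a vector $r$ of forms. It gives the
stated guarantee for the number $N$ of integer points in
$P=\{x\in\R^d : Ax\leq r\}$. The initial call has $r=b$. If $d=0$, we test the
entries of $r$, and return $1$ if all are non-negative and $0$ otherwise. For
$d\geq1$ we proceed as follows.
\begin{enumerate}
\item For each set $I$ of $d$ linearly independent rows, the basic solution
$A_I^{-1}r_I$ is a vector of forms. One test tells us which basic solutions
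satisfy $Ax\leq r$. We thus obtain the set $V$ of vertices of $P$, as vectors
of forms. If $V$ is empty, return $0$.

From now on we can introduce the unknown $\lceil\min_{x\in P}cx\rceil$ for any
$c$ with two operations. A test of the forms $c(v-v')$ for $v,v'\in V$
identifies a minimizing vertex $v$, and then we round $cv$.

\item Compute the set $D$ of Lemma~\ref{lem:directions}, and test the forms
$c(v-v')-W$ for all $c\in D$ and $v,v'\in V$. This either yields a $c\in D$
with $w_c(P)\leq W$, or shows that $P$ is wide. In the second case go to
step~4.

\item Introduce $y=\lceil\min_{x\in P}cx\rceil$. Compute a unimodular matrix
$U$ with $cU=(1,0,\dots,0)$, and write $AU=(a\mid A')$ with first column $a$.
The matrix $A'$ is bounding. Every integer point of $P$ satisfies
$cx\in\{y,\dots,y+W\}$. So $N$ is the total number of integer solutions of the
$W+1$ systems
\[
  A'x'\leq r-(y+j)a\qquad(j=0,\dots,W).
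\]
Call the procedure on each of them and return the sum of the results.

\item Test the forms $a_i(v-v')-2^e$ for all non-zero rows $a_i$, all
$v,v'\in V$ and all integers $e\geq0$ with $2^e\leq\gamma\Delta^2K$. If this
shows that some $\lambda_i$ exceeds $\gamma\Delta^2K$, then $N>K$ by
Lemma~\ref{lem:box}, and we return $\infty$. Otherwise the test determines all
$\lambda_i$.

\item Compute the $c_j$ and $M_j$ of Lemma~\ref{lem:box}, and introduce the
unknowns $z_j=\lceil\min_{x\in P}c_jx\rceil$. Let $Z$ be the unimodular matrix
with the rows $c_j$, and let $G$, $G'$ and $q_j$ be as in
Lemma~\ref{lem:sample}. With one test, determine all $u\in G'$ for which
$Z^{-1}(z+u)$ lies in $P$. Return their number multiplied by $q_1\cdots q_d$.
\end{enumerate}
In step~5, every integer point $x$ of $P$ satisfies
$0\leq c_jx-z_j\leq w_{c_j}(P)<M_j$. Hence $N=|C\cap G|$ for the convex set
$C=ZP-z$. By Lemmas~\ref{lem:sample} and~\ref{lem:box}, the error is at most
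$d|G|/s\leq n\gamma N/s\leq\eps N/3$. The summation in step~3 preserves this
relative error. If one of the summands is $\infty$, then already one slice
contains more than $K$ integer points. This proves correctness.

There are at most $(W+2)^n$ calls in total, and each performs $O(n)$
operations. The encoding lengths grow polynomially from one level of the
recursion to the next, and the depth is at most $n$. The test in step~4
involves $O(\log(\gamma\Delta^2K))$ exponents $e$, and the test in step~5
involves at most $ms^n$ forms. So the running time is $(L/\eps)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Call the sequence of answers to the tests the \emph{transcript} of a run. The
answers given so far determine the next operation of the procedure. Consider
the set of all $b\in E$ whose transcript begins with a given sequence of
answers. It is a cell. Indeed, it is described by $b\in E$, by the recorded
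signs, and by the conditions $\varphi\leq y_j<\varphi+1$ and $y_j\in\Z$ for the
roundings performed so far. These last conditions determine the $y_j$ one after
the other.

We explore the tree of all transcripts that occur for some $b\in E$. A test has
at most $H=(L/\eps)^{O(1)}$ forms, and these are affine functions on a space of
dimension at most $p+\kappa$. By the usual bound on the number of faces of a
hyperplane arrangement, they take at most
\[
  \sum_{i\leq p+\kappa}2^i\binom Hi\leq(2H+1)^{p+\kappa}
\]
different sign vectors. We list those that occur by adding one form at a time
and discarding empty cells with Lenstra's algorithm. The tree has depth at most
$\kappa$, so the total time is $(L/\eps)^{O(p+1)}$.

The cells at the leaves partition $E$, and the output $\mu$ is constant on each
of them. We use the label $\nu=\mu/(1+\eps/3)$. If it is finite, then
\[
  \nu\leq N(b)\leq\frac{1+\eps/3}{1-\eps/3}\,\nu\leq(1+\eps)\nu .\qedhere
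\]
\end{proof}

\subsection{Optimizing over the cells}

\begin{theorem}\label{thm:fptas}
A $(1+\eps)$-approximate solution of \textsc{Integer Point Minimization} can be
found in time $(L/\eps)^{O(p+1)}$. For $k\geq1$ the decision version can be
solved in time $(kL)^{O(p+1)}$. Both statements remain true if a fixed number
of coordinates of $b$ are required to be integers.
\end{theorem}

\begin{proof}
Find a feasible $b_0$ and compute $K=N(b_0)+1$ with Barvinok's algorithm. Apply
Theorem~\ref{thm:partition} to the affine hull of $Q$. Among the cells that
contain a feasible parameter choose one with the smallest label $\nu$, and
return a feasible $b$ in it. Since $\OPT\leq K$, the cell of an optimal
parameter has a finite label, and this label is at most $\OPT$. Hence
$N(b)\leq(1+\eps)\nu\leq(1+\eps)\OPT$.

For the decision version take $K=k$ and $\eps=1/(k+1)$. If $N(b)\leq k$, then
the label $\nu$ of the cell of $b$ is at most $k$. Conversely, if $\nu\leq k$,
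then $\nu\leq N(b)<\nu+1$, so that $N(b)=\lceil\nu\rceil\leq k$. Thus it
suffices to check whether a cell with label at most $k$ contains a feasible
parameter. Integrality conditions on $b$ only add a fixed number of integer
variables to the calls of Lenstra's algorithm.
\end{proof}

The partition answers other questions as well. The \emph{$k$-Frobenius number}
of positive integers $\alpha_1,\dots,\alpha_n$ with greatest common divisor $1$
is the largest integer that has fewer than $k$ representations as a
non-negative integer combination of the $\alpha_i$.

\begin{corollary}\label{cor:applications}
Let $n$ and $p$ be fixed. The following can be computed in time polynomial in
$L$, $k$ and $1/\eps$:
\begin{enumerate}
\item for bounded $Q$, a $b\in Q$ that maximizes $N(b)$ up to a factor
$1+\eps$;
\item for bounded $Q$, the number of $b\in Q\cap\Z^m$ with $N(b)=k$;
\item the $k$-Frobenius number of $n$ integers given in binary.
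\end{enumerate}
\end{corollary}

\begin{proof}
For the first item let $K=N(\bar b)+1$, where $\bar b$ is the coordinatewise
maximum over $Q$. Then all cells that meet $Q$ have finite labels, and we
choose one with the largest label.

For the second item take $K=k+1$ and $\eps=1/(k+1)$. As above, $N(b)=k$ holds
exactly on the cells with $\lceil\nu\rceil=k$. Since $y$ is determined by $b$,
it suffices to count the integer pairs $(b,y)\in R$ with $b\in Q$ for each of
these cells. After strict inequalities are replaced by equivalent weak ones,
these are the integer points of a polytope of dimension at most $p+\kappa$, and
Barvinok's algorithm applies.

For the third item consider the system $x\geq0$, $\sum_i\alpha_ix_i=t$ with the
single integer parameter $t$. By Theorem~\ref{thm:fptas} we can decide whether
some $t\geq t_0$ has fewer than $k$ representations. (For $k=1$ the same proof
works with $K=1$ and the cells of label $0$.) Let $\alpha=\max_i\alpha_i$.
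Every $t\geq\alpha^2$ has a representation~\cite{Bra42}, and
$(k-1)\alpha_1\alpha_2$ has at least $k$ of them. So the answer lies between
$-1$ and $k\alpha^2$, and binary search on $t_0$ finds it.
\end{proof}

\section{A polynomial time approximation scheme}
\label{sec:ptas}

We now allow $Q$ to have any dimension and prove our main result.

\begin{theorem}\label{thm:main}
For every fixed $n\geq2$, a $(1+\eps)$-approximate solution of
\textsc{Integer Point Minimization} can be found in time
$(L/\eps)^{O(\min\{p+1,\ \eps^{-(n-1)/2}\})}$. For $k\geq1$ the decision
version can be solved in time $(kL)^{O(\min\{p+1,\ k^{(n-1)/(n+1)}\})}$.
\end{theorem}

The idea is that a few inequalities of the optimal polytope already determine
its number of integer points up to a factor $1+\eps$. Once we have guessed
them, only their right-hand sides matter, and Section~\ref{sec:fptas} applies.

\subsection{Deleting inequalities from an integer program}

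\begin{theorem}\label{thm:helly}
For every $n\geq2$ there is a constant $C$ with the following property. Let
$Ax\leq b$ be a system of $h$ inequalities in $n$ variables, with $A$ integral
and $b$ real, that has $N<\infty$ integer solutions.
\begin{enumerate}
\item If $h\geq C$, then one inequality can be deleted so that the number of
integer solutions grows by at most $CNh^{-(n+1)/(n-1)}$.
\item Some subsystem of $O(\eps^{-(n-1)/2})$ inequalities has at most
$(1+\eps)N$ integer solutions.
\end{enumerate}
\end{theorem}

The first statement is a lattice analogue of the theorem of Reisner, Sch\"utt
and Werner~\cite{RSW01} on dropping a facet. It shows that a deletion is free
as long as $CNh^{-(n+1)/(n-1)}<1$. So it also contains the result
of~\cite{AGPSW17} that $O((N+1)^{(n-1)/(n+1)})$ inequalities preserve the
integer solutions exactly.

The second statement is sharp. Apply Lemma~\ref{lem:gadget} with $g=T^{n-1}$
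families, each consisting of the constant function $1/2$. The resulting system
has $N\leq nT^{n+1}$ integer solutions, and each of the $g$
inequalities~\eqref{eq:switch} is the only one to exclude its point. A
subsystem of fewer than $g/2$ inequalities therefore has more than $N+g/2$
integer solutions, and $N+g/2\geq(1+\eps)N$ for $\eps=1/(2nT^2)$.

One cannot prove the theorem by approximating the volume from outside, because
a very thin shell around a polytope may contain many integer points. We
approximate a lattice polytope from inside instead. The tool is a theorem of
Macbeath~\cite{Mac51}, see also~\cite{GMR95}: for fixed $d\geq2$ and every
$0<\eta\leq1$, a convex body $Y\subseteq\R^d$ contains a polytope with
$O(\eta^{-(d-1)/2})$ vertices and volume at least $(1-\eta)\vol(Y)$. We combine
it with an observation familiar from proofs of Andrews'
theorem~\cite{And63}, namely that each vertex of a lattice polytope accounts
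for a definite amount of volume.

Given a system of inequalities, let $H_i$ be the set of integer points that
violate the $i$-th inequality and no other. These are exactly the points that
are gained by deleting this inequality.

\begin{lemma}\label{lem:hats}
For $1\leq d\leq n$ there is a constant $C_d\geq1$ with the following property.
For every system $Ax\leq b$ in $d$ variables, with $A$ integral and $N<\infty$
integer solutions, and for every $0<\delta\leq1$, there is a set $J$ of indices
such that
\[
  |J|\leq C_d\,\delta^{-(d-1)/2}\qquad\text{and}\qquad
  \sum_{i\notin J}|H_i|\leq\delta N .
\]
\end{lemma}

\begin{proof}
Let $P$ be the polyhedron of the whole system, and let $P^J$ be the polyhedron
of the inequalities with index in $J$. Note that
$H_i\subseteq P^J\setminus P$ for $i\notin J$.

If $N=0$, then Doignon's theorem~\cite{Doi73} gives a set $J$ of at most $2^d$
indices with $P^J\cap\Z^d=\emptyset$, and we are done. So let $N>0$. Then $P$
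is bounded, since otherwise its recession cone would contain a non-zero integer
vector and $N$ would be infinite. If $d=1$, then $P=P^J$ for a set $J$ of two
indices. For $d\geq2$ we use induction and distinguish two cases.

Suppose first that $w_c(P)\leq W$ for some primitive integer vector $c$. By
linear programming duality there is a set $J_0$ of at most $2d$ indices such
that $cx$ has the same range on $P^{J_0}$ as on $P$. Hence $P\cap\Z^d$ and all
$H_i$ with $i\notin J_0$ lie in a union of at most $W+1$ hyperplanes $cx=z$
with $z\in\Z$. After a unimodular transformation, the restriction of the system
to such a hyperplane is a system in $d-1$ variables. Its $i$-th set is
$H_i\cap\{x : cx=z\}$. If it has $N_z$ integer solutions, then
$\sum_zN_z=N$. Apply the induction hypothesis to each restriction, and let $J$
be the union of $J_0$ and the resulting index sets. Then
$\sum_{i\notin J}|H_i|\leq\sum_z\delta N_z=\delta N$, and $J$ has the required
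size.

Now suppose that $P$ is wide. The first step is as in~\cite{BKP82}. Take a
simplex of maximum volume in $P$, reflect it in its centroid, and dilate it by
the factor $d$ about this point. The resulting simplex $\Sigma$ contains $P$,
and $\vol(\Sigma)\leq d^d\vol(P)$. By duality, each facet inequality of
$\Sigma$ is implied by at most $d$ inequalities of the system. So
$P^{J_0}\subseteq\Sigma$ for a set $J_0$ of at most $d(d+1)$ indices. Let
$X=P\cap\Z^d$ and
\[
  Y=\conv\Bigl(X\cup\bigcup_{i\notin J_0}H_i\Bigr)\subseteq\Sigma .
\]
By Lemma~\ref{lem:wide}, $X$ affinely spans $\R^d$ and
$\vol(Y)\leq(2d)^dN$.

Put $\eta=\delta/(d!\,(2d)^d)$ and let $Y'\subseteq Y$ be the polytope from
Macbeath's theorem. By Carath\'eodory's theorem, each vertex of $Y'$ is a
convex combination of at most $d+1$ points of
$X\cup\bigcup_{i\notin J_0}H_i$. So there is a set $J_1$ of
$O(\delta^{-(d-1)/2})$ indices outside $J_0$ such that
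\[
  Y'\subseteq Y_0:=\conv\Bigl(X\cup\bigcup_{i\in J_1}H_i\Bigr)\subseteq Y .
\]
Let $J=J_0\cup J_1$. We pass from the full-dimensional lattice polytope $Y_0$
to $Y$ by adding the points of the sets $H_i$ with $i\notin J$ one at a time,
taking the convex hull after each step. We treat these sets one after the
other. Within $H_i$ we proceed in increasing lexicographic order of
$(a_ix,x_1,\dots,x_d)$.

When a point $x\in H_i$ is added, all points that are already present precede
$x$ in this order. For the points of $H_i$ this holds by construction. Every
other point $x'$ satisfies $a_ix'\leq b_i<a_ix$. The predecessors of $x$ form a
convex set, so $x$ lies outside the current polytope, and hence strictly beyond
one of its facets. Together with $d$ affinely independent vertices of this
facet, $x$ spans a lattice simplex whose interior is disjoint from the current
polytope. Thus each step increases the volume by at least $1/d!$. We conclude
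that
\[
  \sum_{i\notin J}|H_i|\leq d!\,\bigl(\vol(Y)-\vol(Y_0)\bigr)
  \leq d!\,\eta\,\vol(Y)\leq\delta N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
Let $h\geq2C_n$ and apply Lemma~\ref{lem:hats} with
$\delta=(2C_n/h)^{2/(n-1)}$. Then $|J|\leq h/2$, so some $i\notin J$ satisfies
\[
  |H_i|\leq\frac{2\delta N}h=2(2C_n)^{2/(n-1)}\,N\,h^{-(n+1)/(n-1)} .
\]
This proves the first statement. For the second, let $h_0$ be the smallest
integer that is at least $C$ and at least $(C(n-1)/\eps)^{(n-1)/2}$. Apply the
first statement repeatedly until at most $h_0$ inequalities remain. The number
of integer solutions stays finite and grows by a factor of at most
\[
  \prod_{h>h_0}\bigl(1+Ch^{-(n+1)/(n-1)}\bigr)
  \leq\exp\Bigl(\frac{C(n-1)}2\,h_0^{-2/(n-1)}\Bigr)
  \leq e^{\eps/2}\leq1+\eps .\qedhere
\]
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
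The bounds with exponent $O(p+1)$ are Theorem~\ref{thm:fptas}, so it remains to
prove the bounds that do not involve $p$. For an index set $J$, write $N_J(b)$
for the number of integer solutions of $A_Jx\leq b_J$. Clearly
$N_J(b)\geq N(b)$.

Since $A$ is bounding, each of the vectors $e_1,\dots,e_n$ and
$-(e_1+\dots+e_n)$ is a non-negative combination of at most $n$ rows of $A$. So
any set of rows can be made bounding by adding at most $n(n+1)$ rows. Let $b^*$
be an optimal parameter. By Theorem~\ref{thm:helly} there is an
$h=O(\eps^{-(n-1)/2})$, depending only on $n$ and $\eps$, and a set $J^*$ of at
most $h$ indices such that $A_{J^*}$ is bounding and
$N_{J^*}(b^*)\leq(1+\eps/3)\OPT$. The algorithm is the following.
\begin{enumerate}
\item Find some $b_0\in Q$ and set $K=2N(b_0)+1$.
\item For every $J$ with $|J|\leq h$ and $A_J$ bounding, apply
Theorem~\ref{thm:partition} to the matrix $A_J$ and the space $E=\R^J$, with
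bound $K$ and accuracy $\eps/3$.
\item Among all cells, for all $J$, that contain $b_J$ for some $b\in Q$,
choose one with the smallest label $\nu$. Return such a $b$.
\end{enumerate}
Step~3 uses Lenstra's algorithm with all coordinates of $b$ as continuous
variables. There are at most $(m+1)^h$ sets $J$, and each takes time
$(L/\eps)^{O(h)}$. Since $N_{J^*}(b^*)\leq K$, the cell of $b^*_{J^*}$ has a
finite label, and this label is at most $N_{J^*}(b^*)$. The returned parameter
therefore satisfies
\[
  N(b)\leq N_J(b)\leq(1+\eps/3)\,\nu\leq(1+\eps/3)^2\,\OPT\leq(1+\eps)\OPT .
\]

For the decision version suppose that $\OPT\leq k$. By the first statement of
Theorem~\ref{thm:helly}, we can choose $J^*$ of size at most
$h=O(k^{(n-1)/(n+1)})$ with $A_{J^*}$ bounding and $N_{J^*}(b^*)=\OPT$. Run
steps~2 and~3 with this $h$, with $K=k$ and with accuracy $1/(k+1)$. As in the
proof of Theorem~\ref{thm:fptas}, the smallest label is at most $k$ if and only
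if $\OPT\leq k$. The running time is $(kL)^{O(h)}$.
\end{proof}

\end{document}
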